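\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}

\title[Compact Schur--Weyl duality and the admissible dual]{Compact Schur--Weyl duality and the admissible dual of real orthogonal and symplectic groups}
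\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $O(p,q)$ or a finite cover of $Sp_{2n}(\mathbb{R})$. Ciubotaru--Trapa and Calvert showed that the functors $F_{\mu,k}(X)=\Hom_K(\mu,X\otimes V^{\otimes k})$ send certain principal series of $G$ to principal series of a graded Hecke algebra $\HH_k(c)$ of type $B/C$. We extend this to the whole category of Harish-Chandra modules. That category is filtered by level, and $F_{\mu,k}$ is an equivalence from the $k$-th layer to the modules over an explicit quotient of $\HH_k(c)\otimes U(\fg)^G$. Hence the irreducible Harish-Chandra modules are in bijection with the pairs consisting of an irreducible Hecke algebra module and an infinitesimal character, subject to one divisibility condition. We also compute the image of every minimal principal series and match composition multiplicities.
\end{abstract}

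\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an orthogonal group $O(p,q)$ with $p+q\geq1$, or a connected finite cover of $Sp_{2n}(\mathbb{R})$. Write $\fg$ for its complexified Lie algebra, $K$ for a maximal compact subgroup and $V=\CC^N$ for the defining module. Fix any character $\mu$ of $K$. Let $\HC$ be the category of $(\fg,K)$-modules of finite length on which the kernel of $G\to GL(V)$ acts by $\mu$; for linear $G$ this last condition is empty. We study the exact functors
$$F_k(X)=F_{\mu,k}(X)=\Hom_K(\mu,X\otimes V^{\otimes k}),\qquad k\geq0.$$

These functors are real analogues of those of Arakawa and Suzuki \cite{AS98}. For $k$ equal to the real rank and a particular $\mu$, Ciubotaru and Trapa \cite{CT11} proved that $F_k$ sends spherical principal series to principal series of a graded Hecke algebra $\HH_k(c)$, and irreducible spherical modules to irreducible modules. Calvert \cite{C19} introduced the type $B/C$ VW-algebra, which acts on every $F_k(X)$. His main theorem concerns $Sp_{2n}(\mathbb{R})$ and the odd orthogonal groups. It states that a principal series induced from a character is sent, for suitable $\mu$ and $k$, to a principal series of $\HH_k(c)$. For split groups he deduces that an irreducible $X$ is sent to a submodule of such a principal series. This leaves open whether the image is non-zero, whether it is irreducible, how far it determines $X$, and which Hecke algebra modules occur.

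We answer these questions for all $G$ and $\mu$ as above. To do so we let $k$ depend on $X$ and allow it to exceed the real rank. The \emph{level} of $X$ is the least $k$ with $F_k(X)\neq0$. The modules of level at least $k$ form a Serre subcategory $\HC_{\geq k}$.

The statement needs some notation. The algebra $\HH_k(c)$ (Definition \ref{hecke}) is generated by commuting elements $x_1,\dots,x_k$ and the hyperoctahedral group $W_k$, with sign changes $\theta_1,\dots,\theta_k$. Let $V_\pm$ be the eigenspaces of the matrix that defines the Cartan involution. For $\eta=\pm$ we use the following data:
$$
\begin{array}{llll}
\text{orthogonal:}&\varepsilon=1,& c=\dfrac{p-q}{2},&\gamma_\eta(u)=\dfrac{\Gamma(u+\eta c+1)}{u\,\Gamma(u-\eta c)},\\[2.5ex]
\text{symplectic:}&\varepsilon=-1,& d\mu=c\,\tr_{V_-},&\gamma_\eta(u)=1.
\end{array}
$$
In both cases $\gamma_\eta$ is a rational function. Let $Z=U(\fg)^G$. By the Harish-Chandra isomorphism, $Z$ is generated by the coefficients of
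$$\chi(u)=u^{N-2\lfloor N/2\rfloor}\prod_{i=1}^{\lfloor N/2\rfloor}(u^2-\lambda_i^2)\in Z[u],$$
where the $\lambda_i$ are the standard coordinates of the infinitesimal character. If $Z$ acts on $X$ by scalars, we write $\chi_X\in\CC[u]$ for the value of $\chi$.

Let $a,b\geq0$ and $a+b\leq k$. Split the last $a+b$ of the indices $1,\dots,k$ into consecutive blocks $A$ and $B$ of sizes $a$ and $b$, with antisymmetrising idempotents $\mathrm{Alt}_A$ and $\mathrm{Alt}_B$. Put
$$E^\eta_{a,b}=\mathrm{Alt}_A\,\mathrm{Alt}_B\prod_{i\in A}\frac{1+\eta\theta_i}{2}\prod_{i\in B}\frac{1+\varepsilon\eta\theta_i}{2},$$
\begin{equation}\label{Psi}
\Psi^\eta_{a,b}(u)=\gamma_\eta(u)\,E^\eta_{a,b}\,\frac{\prod_{i=1}^{k-a-b}\bigl(u^2-(x_i+1)^2\bigr)}{\prod_{i=1}^{k}(u^2-x_i^2)}\in\HH_k(c)((u^{-1})).
\end{equation}
Let $J_k\subset\HH_k(c)\otimes Z$ be the two-sided ideal generated by the coefficients of the negative powers of $u$ in all the series $\chi(u)\Psi^\eta_{a,b}(u)$.

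On an irreducible $\HH_k(c)$-module $Y$, each $\Psi^\eta_{a,b}$ is a matrix of rational functions. Let $D_Y$ be the monic polynomial of least degree that clears the denominators of all these matrices and satisfies $D_Y(-u)=(-1)^ND_Y(u)$. It depends on $Y$, $c$ and $\varepsilon$, but not on the rank of $G$.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every $k\geq0$, the functor $F_k$ induces an equivalence from the Serre quotient $\HC_{\geq k}/\HC_{\geq k+1}$ to the category of finite dimensional modules over $(\HH_k(c)\otimes Z)/J_k$.
\item Sending $X$ to $(F_k(X),\chi_X)$, where $k$ is the level of $X$, is a bijection from the isomorphism classes of irreducible objects of $\HC$ onto the set of pairs $(Y,f)$ of the following kind: $Y$ is an irreducible $\HH_k(c)$-module, up to isomorphism, for some $k\geq0$, and $f$ is a monic polynomial of degree $N$ lying in $D_Y\cdot\CC[u^2]$.
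\end{enumerate}
\end{theorem}

We write $L(Y,f)$ for the module attached to $(Y,f)$. Thus $Y$ occurs for $G$ exactly when $\deg D_Y\leq N$. In that case the irreducible modules lying over $Y$ are parametrised by an affine space of dimension $(N-\deg D_Y)/2$.

Next consider a minimal principal series $X^\nu_\delta$, and let $n$ be the real rank. The representation $\delta$ has the form $\mu|_M\otimes\sigma\otimes\sgn_S$, where $S\subset\{1,\dots,n\}$ and $\sigma$ is an irreducible representation of $O(|p-q|)$, absent in the symplectic case. Let $l$ be the level of $\sigma$ and $Y_\sigma$ the corresponding $\HH_l(c)$-module (see Section \ref{principal}).

\begin{theorem}\label{mainps}
The module $X=X^\nu_\delta$ has level $k=|S|+l$, and
$$F_k(X)\cong\HH_k(c)\otimes_{\CC[x_1,\dots,x_{|S|}]\otimes\HH_l(c)}\bigl(\CC_{(\nu_i)_{i\in S}}\otimes Y_\sigma\bigr).$$
Every submodule of the right hand side is the image of a submodule of $X$. The composition factors of $X$ of level $k$ are the modules $L(Y,\chi_X)$ with $Y$ a composition factor of $F_k(X)$, and
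$$[X:L(Y,\chi_X)]=[F_k(X):Y].$$
Every irreducible $\HH_k(c)$-module with $k\leq n$ occurs in this way.
\end{theorem}

The main theorem of \cite{C19} is a special case of the first assertion, with $\sigma$ trivial. The equality of multiplicities gives, for principal series, the reduction from Hecke algebras to real groups that is anticipated in \cite[Remark 4.12]{CH17}. Both theorems rest on the following result, which has no hypothesis on the level.

\begin{theorem}\label{mainsw}
For every $k$, the algebra of natural endomorphisms of $F_k$, as a functor on all $(\fg,K)$-modules, is generated by $Z$ and the operators of the type $B/C$ VW-algebra. If $X$ is irreducible, then $F_k(X)$ is zero or irreducible under the latter operators.
\end{theorem}

The closest analogue of Theorem \ref{main} that we know is in type $A$. For $GL_n(\mathbb{R})$, Ciubotaru and Trapa \cite{CT09} introduced a notion of level and matched the irreducible modules of level $n$ with those of the graded Hecke algebra of $\mathfrak{gl}_n$, using the geometry of Langlands parameters. Chan and Wong \cite{CW23} treat $GL_n(\CC)$. For $U(p,q)$ the functor is due to Etingof, Freund and Ma \cite{EFM08}. Its values on principal series and on finite dimensional modules were found by Ma \cite{M08} and Zhao \cite{Z21}. Barchini and Trapa \cite{BT24} compare real and $p$-adic multiplicities for split groups by geometric methods. The centraliser of $K$ in $V^{\otimes k}$, which is the degree zero part of the algebra in Theorem \ref{mainsw}, is the subject of \cite{C20}.

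Our proof uses invariant theory and does not use the Langlands classification. It borrows three ideas. Studying irreducible modules through the algebra acting on a $K$-isotypic space goes back to Harish-Chandra and to Lepowsky and McCollum \cite{LM73}. Deriving trace identities from Weyl's second fundamental theorem is due to Razmyslov and Procesi \cite{P76}. Treating the rank as a variable is Deligne's idea, applied to real groups by Etingof \cite{E16}. The main new step is to determine the relations exactly, lower order terms included, by testing them on principal series and then varying the signature.

Section \ref{prelim} fixes notation, and Section \ref{functors} constructs the Hecke algebra action. Section \ref{principal} computes the images of principal series. Section \ref{endos} finds generators for the endomorphism algebra of $F_k$, and Section \ref{quotient} finds the relations in its Hecke quotient. The three theorems are deduced in Section \ref{irreducible}.

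\section{Preliminaries}\label{prelim}

The space $V$ has an invariant bilinear form with $(v,w)=\varepsilon(w,v)$. We denote adjoints by $\dagger$, so $\fg=\{T:T^\dagger=-T\}$. The Cartan involution is conjugation by an operator $\xi$ with $\xi^2=1$ and $\xi^\dagger=\varepsilon\xi$. In the decomposition $\fg=\fk\oplus\fp$, the elements of $\fk$ commute with $\xi$ and those of $\fp$ anticommute with it. Put
$$\pi_\pm=\tfrac12(1\pm\xi),\qquad V_\pm=\pi_\pm V,\qquad N_\pm=\dim V_\pm.$$
Then $(N_+,N_-)$ is $(p,q)$ or $(n,n)$, the real rank is $n=\min(N_+,N_-)$, and the form pairs $V_\eta$ with $V_{\varepsilon\eta}$. The image of $K$ in $GL(V)$ is Zariski dense in $O(V_+)\times O(V_-)$ or in $GL(V_+)$. In the orthogonal case $d\mu=0$.

\begin{definition}[\cite{L89}]\label{hecke}
The graded Hecke algebra $\HH_k(c)$ is the space $\CC[x_1,\dots,x_k]\otimes\CC[W_k]$, in which both factors are subalgebras and, for $s_i=(i\ i{+}1)$,
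$$x_{i+1}s_i-s_ix_i=1,\qquad \theta_kx_k+x_k\theta_k=-2c,$$
$$[s_i,x_j]=0\quad(j\neq i,i+1),\qquad[\theta_k,x_j]=0\quad(j\neq k).$$
\end{definition}

The generators used in \cite{CT11} are the $-x_i$. Symmetric polynomials in $x_1^2,\dots,x_k^2$ are central, so irreducible modules are finite dimensional.

Dual bases $\{b\}$, $\{b^*\}$ of $\fg$, $\fk$ or $\fp$ are taken with respect to the form $\frac12\tr_V(TT')$. The Casimir element $\sum bb^*$ of $\fg$ acts at infinitesimal character $\lambda$ by $\sum\lambda_i^2$ plus a constant, and on $V$ by $N-\varepsilon$. Number the factors of $X\otimes V^{\otimes k}$ from $0$ to $k$, and write $(b)_i$ for the action of $b$ on the $i$-th factor. Let $\Omega_{ij}=\sum(b)_i(b^*)_j=\Omega^\fk_{ij}+\Omega^\fp_{ij}$.

\begin{definition}\label{operators}
Let $C_i$ be the Casimir operator of $X\otimes V^{\otimes i}$ and let $\kappa=(N-\varepsilon-1)/2$. On $X\otimes V^{\otimes k}$ define
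$$x_i=\tfrac12(C_i-C_{i-1}-1)=\kappa+\sum_{0\leq j<i}\Omega_{ji},\qquad\theta_i=(\xi)_i.$$
Let $s_i$ exchange the factors $i$ and $i+1$. Let $e_i$ be $N$ times the equivariant projection of these two factors onto the line spanned by the tensor dual to the form.
\end{definition}

All these operators commute with $K$. Up to normalisation, they are the operators by which the type $B/C$ VW-algebra acts in \cite{C19}. We let $Z$ act on the factor $X$, and write
\begin{equation}\label{zdef}
\chi(u)=u^N\bigl(1+z_1u^{-2}+z_2u^{-4}+\cdots\bigr).
\end{equation}
The next two identities are classical. The second is the Perelomov--Popov formula; compare \cite{N96}.

\begin{lemma}\label{slide}
The action of $\chi(u)$ on the tensor product module $X\otimes V$ is
\begin{equation}\label{slideeq}
(\chi(u)\otimes1)\,\frac{u^2-(x_1+1)^2}{u^2-x_1^2}.
\end{equation}
The partial trace over $V$ satisfies
$$\tr_V\frac1{u-x_1}=\frac{2u+1-\varepsilon}{2u+1}\left(\frac{\chi(u+1)}{\chi(u)}-1\right).$$
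In particular, each $z_m$ is a polynomial in $N$ and the elements $\tr_V(\Omega_{01}^l)$, with coefficients that depend only on $\varepsilon$.
\end{lemma}

\begin{proof}
It suffices to test the identities on the finite dimensional irreducible $\fg$-modules $X_\lambda$ whose infinitesimal character $\lambda$ is far from the walls, since their annihilators have zero intersection. Then $X_\lambda\otimes V=\bigoplus_\omega X_{\lambda+\omega}$, where $\omega$ runs over the weights of $V$. The operator $x_1$ acts by $\pm\lambda_i$ if $\omega=\pm\epsilon_i$, and by $-\frac12$ if $\omega=0$. This gives \eqref{slideeq}.

The residues of the left side of the second identity are the ratios $\dim X_{\lambda+\omega}/\dim X_\lambda$. By Weyl's dimension formula, the right side has the same simple poles and residues. Both sides vanish at infinity, so they agree. Finally, this identity expresses $\log\chi(u+1)-\log\chi(u)$ through $N$ and the traces, and one solves recursively for the coefficients of $\log(u^{-N}\chi(u))$.
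\end{proof}

\section{Functors from $\HC_{\geq k}$ to Hecke algebra modules}\label{functors}

Let $\mathcal M$ be the category of all $(\fg,K)$-modules on which the kernel of $G\to GL(V)$ acts by $\mu$. We regard $F_k(X)$ as the $\mu$-isotypic subspace of $X\otimes V^{\otimes k}$. The functor $F_k$ is exact on $\mathcal M$, and the operators of Definition \ref{operators} act on it. For $k\geq2$ we have
\begin{equation}\label{eimage}
e_iF_k(X)\cong F_{k-2}(X).
\end{equation}
The image of $K$ acts faithfully on the self-dual module $V$, so each of its irreducible representations occurs in a tensor power of $V$. Hence every non-zero $X\in\mathcal M$ has finite level. The zero module has level $\infty$.

The following computation is that of \cite{CT11,C19}, repeated in our normalisation.

\begin{lemma}\label{action}
If $X$ has level at least $k$, then the operators $x_i$, $s_i$, $\theta_i$ and $Z$ make $F_k(X)$ a module over $\HH_k(c)\otimes Z$.
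\end{lemma}

\begin{proof}
The $C_i$ commute with one another, so the $x_i$ do too. The relations in the second line of Definition \ref{hecke} are immediate. On $V\otimes V$ one has $\Omega_{i,i+1}=s_i-e_i$, so $x_{i+1}=s_ix_is_i+s_i-e_i$. By \eqref{eimage}, $e_i$ acts by zero, which gives the first relation.

On $F_k(X)$ an element $b\in\fk$ satisfies $\sum_{j=0}^k(b)_j=d\mu(b)$. Therefore, summing over a basis of $\fk$,
$$\kappa+\sum_{j<k}\Omega^\fk_{jk}=\Bigl(\kappa+\sum_b d\mu(b)b^*-\sum_b b^*b\Bigr)_k.$$
In the orthogonal case the two sums on the right are $0$ and $\kappa+c\xi$. In the symplectic case they are $-c\xi$ and $\kappa$. In both cases $x_k=-c\theta_k+\sum_{j<k}\Omega^\fp_{jk}$. The last sum anticommutes with $\theta_k$, so $\theta_kx_k+x_k\theta_k=-2c$.
\end{proof}

\section{Images of principal series modules}\label{principal}

Decompose $V$ under a maximal split torus $A$ as $V_0\oplus\bigoplus_{i=1}^n(\CC f_i\oplus\CC f_i')$. Here $f_i$ has weight $\epsilon_i$, the vector $f_i'=\xi f_i$ has weight $-\epsilon_i$, and $V_0$ has weight zero. Let $Q$ be the minimal parabolic subgroup that stabilises each $\langle f_1,\dots,f_i\rangle$, and let $M=Q\cap K$. The image of $M$ in $GL(V)$ is $M_0\times\{\pm1\}^n$. The compact group $M_0=O(p-n,q-n)$ acts on $V_0$; it is trivial in the symplectic case. The group $M$ acts on $f_i$ and $f_i'$ by the $i$-th sign character $\sgn_i$.

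Let $S=\{i_1<\dots<i_j\}\subset\{1,\dots,n\}$, let $\sgn_S=\prod_{i\in S}\sgn_i$, and let $\sigma$ be an irreducible representation of $M_0$. With normalised induction and $K$-finite vectors, put
$$\delta=\mu|_M\otimes\sigma\otimes\sgn_S,\qquad X^\nu_\delta=\Ind_Q^G(\delta\otimes e^\nu).$$
Let $l$ be minimal such that $Y_\sigma=(\sigma\otimes V_0^{\otimes l})^{M_0}$ is non-zero. If $V_0\neq0$, then $M_0$ has the same parameter $c$ as $G$, so Lemma \ref{action} makes $Y_\sigma$ an $\HH_l(c)$-module. If $\sigma$ is trivial, then $l=0$ and $Y_\sigma=\CC$.

\begin{theorem}\label{ps}
The module $X^\nu_\delta$ has level $k=j+l$. With $\HH_l(c)$ placed on the last $l$ indices,
$$F_k(X^\nu_\delta)\cong\HH_k(c)\otimes_{\CC[x_1,\dots,x_j]\otimes\HH_l(c)}\bigl(\CC_{(\nu_{i_1},\dots,\nu_{i_j})}\otimes Y_\sigma\bigr).$$
\end{theorem}

\begin{proof}
Write $X=X^\nu_\delta$. Since $X\otimes V^{\otimes t}=\Ind_Q^G(\delta\otimes e^\nu\otimes V^{\otimes t})$, evaluation at the identity gives
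$$F_t(X)=(\sigma\otimes\sgn_S\otimes V^{\otimes t})^M.$$
Each term of an invariant tensor needs a factor $f_i$ or $f_i'$ for every $i\in S$, and at least $l$ factors from $V_0$. So the level is $k$, and for $t=k$ there is no room for other factors. It follows that
\begin{equation}\label{free}
F_k(X)=\bigoplus_{w\in W_k/W_l}wY',\qquad Y'=f_{i_1}\otimes\dots\otimes f_{i_j}\otimes Y_\sigma.
\end{equation}

Put $U_t=\langle f_1,\dots,f_{i_t}\rangle$ for $t\leq j$, and $U_t=\langle f_1,\dots,f_n\rangle\oplus V_0$ for $t>j$. These are $Q$-submodules of $V$, with quotients $\bar U_t=\CC f_{i_t}$ and $\bar U_t=V_0$ respectively. For $0\leq t\leq k$ let
$$X_t=\Ind_Q^G(\delta\otimes e^\nu\otimes U_1\otimes\dots\otimes U_t)\subset X\otimes V^{\otimes t},$$
and let $\bar X_t$ be the quotient obtained by replacing each $U_i$ with $\bar U_i$. Then $Y'\subset F_{k-t}(X_t)$. In an invariant tensor belonging to $F_{k-t}(X_t)$, the first factor must be $f_{i_1}$, then the second must be $f_{i_2}$, and so on. Those of the first $t$ factors that come after the $j$-th must lie in $V_0$. Hence $F_{k-t}(X_t)\to F_{k-t}(\bar X_t)$ is bijective, and we may compute $C_t$ on $Y'$ in $\bar X_t$.

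The unipotent radical of $Q$ acts trivially on the inducing module of $\bar X_t$. So, up to a constant independent of $t$, the Casimir element acts on $\bar X_t$ by
$$\langle\nu^{(t)},\nu^{(t)}\rangle+C^{\mathfrak m},\qquad \nu^{(t)}=\nu+\sum_{r\leq\min(t,j)}\epsilon_{i_r},$$
where $C^{\mathfrak m}$ is the Casimir operator of $M_0$ on the inducing module. Therefore $x_t=\frac12(C_t-C_{t-1}-1)$ acts on $Y'$ by $\nu_{i_t}$ if $t\leq j$, and as $x_{t-j}$ acts on $Y_\sigma$ if $t>j$. This gives a map from the induced module to $F_k(X)$. It is bijective by \eqref{free}.
\end{proof}

We shall need the common annihilator of these modules. Let $\Lambda=\CC[z_1,z_2,\dots]$ be a polynomial ring with $\deg z_m=2m$, mapping onto $Z$ in the obvious way. When working over $\Lambda$ we read $\chi(u)$ as the series \eqref{zdef}. In the orthogonal case, Stirling's series shows that $u^{-2\eta c}\gamma_\eta(u)$ is a power series in $u^{-2}$ with constant term $1$ and coefficients polynomial in $c$. Given $\eta$ and $k$, we can therefore define central elements $g_r\in\HH_k(c)\otimes\Lambda$ by
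\begin{equation}\label{gdef}
\frac{\gamma_\eta(u)\chi(u)}{\prod_{i=1}^k(u^2-x_i^2)}=u^{2(N_\eta-k)}\sum_{r\geq0}g_ru^{-2r}.
\end{equation}
They depend polynomially on $c$. We have $g_0=1$ and $g_r-z_r\in\HH_k(c)[z_1,\dots,z_{r-1}]$. Thus $\HH_k(c)\otimes\Lambda$ is a polynomial ring over $\HH_k(c)$ in $g_1,g_2,\dots$, and $\HH_k(c)[g_1,\dots,g_r]=\HH_k(c)[z_1,\dots,z_r]$.

\begin{corollary}\label{annihilator}
Suppose that $k\leq N_\eta=n$. If an element of $\HH_k(c)\otimes\Lambda$ annihilates $F_k(X)$ for all $X$ of level at least $k$, then it lies in the ideal generated by the $g_r$ with $r>n-k$.
\end{corollary}

\begin{proof}
Take $X=X^\nu_\delta$ with $\sigma$ trivial and $S=\{1,\dots,k\}$. Then $\chi_X=\chi_0\prod_{i=1}^n(u^2-\nu_i^2)$, where $\chi_0$ is the polynomial of the trivial representation of $M_0$. If $m=\dim V_0$ is positive, then $\chi_0=u\prod_{i=1}^{m-1}(u-\frac m2+i)$ and $\eta c=-\frac m2$. Otherwise $\chi_0=1$. In both cases $\gamma_\eta\chi_0=1$, so the series \eqref{gdef} acts on $F_k(X)$ by $\prod_{i>k}(u^2-\nu_i^2)$.

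Thus $g_r$ acts by zero for $r>n-k$, while $g_1,\dots,g_{n-k}$ take arbitrary values independently of $\nu_1,\dots,\nu_k$. Suppose that $\sum_w w\,p_w(x_1,\dots,x_k,g_1,\dots,g_{n-k})$ kills the cyclic vector of Theorem \ref{ps} for every $\nu$. Then every polynomial $p_w$ is zero.
\end{proof}

\section{Natural endomorphisms of $F_k$}\label{endos}

On $\mathcal M$, the functor $F_k$ is represented by the finitely generated projective module
$$P_k=U(\fg)\otimes_{U(\fk)}\bigl(\mu\otimes(V^*)^{\otimes k}\bigr).$$
Its algebra of natural endomorphisms is $\cE_k=\End(P_k)^{\mathrm{op}}$, which is $F_k(P_k)$ as a vector space. As $K$ is compact, $(U(\fg)\otimes\End V^{\otimes k})^K$ maps onto $\cE_k$. For the induced filtration, the Poincar\'e--Birkhoff--Witt theorem gives
$$\gr\cE_k=\cI_k:=(S(\fp)\otimes\End V^{\otimes k})^K.$$
We view $\cI_k$ as the algebra of equivariant polynomial functions of $y\in\fp$ with values in $\End V^{\otimes k}$. The symbol of $x_i$ is $(y)_i$. The symbol of $z_m$ is the coefficient of $u^{-2m}$ in
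\begin{equation}\label{symbolz}
\det(1-y/u)=\exp\Bigl(-\sum_{r\geq1}\frac{\tau_r}{r}u^{-2r}\Bigr),\qquad\tau_r=\tfrac12\tr_V(y^{2r}).
\end{equation}

Use the form to identify $\End V$ with $V\otimes V$. The flip then becomes $T\mapsto\varepsilon T^\dagger$. An operator on $V^{\otimes k}$ becomes a multilinear form in $k$ \emph{inputs} and $k$ \emph{outputs}.

\begin{definition}
Consider the $2m+2k$ copies of $V$, called \emph{slots}, coming from $m$ arguments in $\End V$, the inputs and the outputs. A \emph{diagram} of degree $m$ is a perfect matching of the slots in which each pair $v,w$ is labelled by one of the contractions $(\pi_\pm v,w)$. We identify $(\pi_\eta v,w)$ with $\varepsilon(\pi_{\varepsilon\eta}w,v)$. A diagram defines an equivariant multilinear map $d:\fp^m\to\End V^{\otimes k}$, and hence an element
\begin{equation}\label{hat}
\hat d=\sum b_1\cdots b_m\otimes d(b_1^*,\dots,b_m^*)\in\cE_k,
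\end{equation}
where each $b_i$ runs over a basis of $\fp$.
\end{definition}

The symbol of $\hat d$ is $d(y,\dots,y)$. It consists of closed loops and of $k$ strands with ends at the inputs and outputs, each carrying a word in $y$ and $\xi$. Simplify these words formally by the rules
$$\xi^2=1,\quad\xi y=-y\xi,\quad y^\dagger=-y,\quad\xi^\dagger=\varepsilon\xi,\quad\tr(y^{2r-1})=\tr(y^r\xi)=0\quad(r\geq1).$$
The result is the \emph{normal form} of $d$. It is a combination of \emph{monomials}. A monomial is a Brauer diagram with a word $y^r$ or $y^r\xi$ on each strand, read in a fixed direction, multiplied by a monomial in the $\tau_r$. Let $\cD_k$ be the graded vector space with the monomials as a basis. A strand that joins two inputs or two outputs is called a \emph{cup}.

\begin{definition}
Choose $\eta$, an integer $t>N_\eta$, distinct slots $v_1,\dots,v_t,w_1,\dots,w_t$, and a labelled matching of the other slots. The corresponding \emph{determinantal relation} is the alternating sum of diagrams obtained by multiplying this matching by $\det[(\pi_\eta v_i,w_{i'})]_{i,i'}$.
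\end{definition}

A determinantal relation $\rho$ vanishes as a multilinear map, so $\hat\rho=0$ in $\cE_k$.

\begin{lemma}\label{weyl}
The map $\cD_k\to\cI_k$ is surjective. Its kernel is spanned by the normal forms of determinantal relations. In particular, it is injective in degree $m$ if $N_\pm\geq m+k$.
\end{lemma}

\begin{proof}
We use the fundamental theorems of invariant theory \cite{W46} for $O(V_+)\times O(V_-)$ and $GL(V_+)$. The first says that the diagrams span the invariant multilinear forms in $2m+2k$ vectors of $V$. The second says that the linear relations among these forms are spanned by the determinantal ones. Surjectivity follows because $\fp$ is a $K$-direct summand of $\End V$.

Take an element of the kernel of degree $m$, and write it as the normal form of a combination of diagrams. Compose this combination with the projection $(\End V)^{\otimes m}\to S^m(\fp)$. The projection is built from permutations of the arguments and the maps $T\mapsto\frac12(T-T^\dagger)$ and $T\mapsto\frac12(T-\xi T\xi)$. So the result is again a combination of diagrams, with the same normal form. It vanishes as a multilinear form on all $2m+2k$ copies of $V$, and is therefore a combination of determinantal relations.
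\end{proof}

We now let $(G,\mu)$ run through all pairs with a given $\varepsilon$. Let $R$ be the polynomial ring $\CC[p,q]$ in the orthogonal case and $\CC[n,c]$ in the symplectic case. Its elements are functions of $(G,\mu)$. The pairs whose real rank exceeds any given bound are Zariski dense in $\operatorname{Spec}R$.

\begin{definition}
Let $\cB_k\subset\prod_{(G,\mu)}\cE_k$ be the $R$-span of the families $\hat d$, filtered by the degree of the diagram $d$.
\end{definition}

\begin{lemma}\label{generic}
\begin{enumerate}
\item $\cB_k$ is a filtered $R$-algebra containing $W_k$ and all $e_i$, $x_i$ and $z_m$.
\item Normal forms give an isomorphism $\gr\cB_k\cong R\otimes\cD_k$, and the map $\gr\cB_k\to\prod_{(G,\mu)}\cI_k$ is injective.
\item $\cB_k$ has an $R$-basis of products of these generators whose symbols form a basis of $\gr\cB_k$. It consists of the elements $x^\alpha wz^\beta$ with $w\in W_k$, and of products containing the factor $e_1$. The symbols of the former span the monomials without cups, and those of the latter span the monomials with cups.
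\end{enumerate}
\end{lemma}

\begin{proof}
Call a tensor \emph{universal} if it is given, for all $(G,\mu)$, by one $R$-linear combination of labelled matchings. A contraction of universal tensors is universal, because a loop created by contraction contributes $0$ or $\pm N_\pm$. The following are universal: the projections onto $\fk$ and $\fp$, the tensors $\sum b\otimes b^*$ for $\fk$ and $\fp$, the trace form, the bracket, the action on $V$, and $d\mu$. In particular, $\cB_k$ is a filtered algebra containing $W_k$ and the $e_i$.

Consider an operator of the form \eqref{hat} with $d$ universal, in which some of the $b_i$ run over a basis of $\fk$. Move the last factor $b\in\fk$ to the right end of the word. Each commutator replaces $b$ and a factor from $\fp$ with a single factor from $\fp$. At the right end, $b$ acts on $F_k(X)$ as $d\mu(b)-\sum_{i\geq1}(b)_i$. By induction on the number of factors from $\fk$, the operator lies in $\cB_k$, and its degree is at most the number of factors from $\fp$. Applied to $\Omega_{0i}$ and to the central elements $\tr_V(\Omega_{01}^l)$, this proves (1), in view of Lemma \ref{slide}.

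Since $[\fp,\fp]\subset\fk$, the same argument shows that permuting the arguments of $d$ changes $\hat d$ by terms of lower degree. Up to such permutations, the rules defining normal forms are identities of multilinear maps on $\fp$. Hence the class of $\hat d$ in $\gr\cB_k$ depends only on its normal form, and we obtain a surjection $R\otimes\cD_k\to\gr\cB_k$. Its composite with the map to $\prod\cI_k$ is injective, by Lemma \ref{weyl} and Zariski density. This proves (2). It also shows that degrees and symbols in $\cB_k$ can be computed in the algebras $\cE_k$.

By \eqref{symbolz}, we may replace the monomials in the $\tau_r$ with the symbols of the $z^\beta$. A monomial without cups is then, up to sign, the symbol of some $x^\alpha wz^\beta$. A monomial with cups is, up to sign, the symbol of some $h\,e_1e_3\cdots e_{2r-1}\,h'z^\beta$ with $r\geq1$, where $h$ and $h'$ are products of the $x_i$ and elements of $W_k$. Choosing one such product for each monomial gives (3).
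\end{proof}

\begin{corollary}\label{generation}
For each $(G,\mu)$ the map $\cB_k\to\cE_k$ is surjective. Hence $\cE_k$ is generated by $W_k$, the $e_i$, the $x_i$ and $Z$.
\end{corollary}

\begin{proof}
The associated graded map is surjective by Lemma \ref{weyl}. Now use Lemma \ref{generic}(3).
\end{proof}

\section{The Hecke quotient of $\cE_k$}\label{quotient}

Let $(e)$ denote the two-sided ideal generated by $e_1$, understood to be zero if $k<2$. In this section we prove the following presentation.

\begin{theorem}\label{presentation}
The operators $x_i$, $s_i$, $\theta_i$ and the action of $Z$ define an isomorphism
$$(\HH_k(c)\otimes Z)/J_k\;\cong\;\cE_k/(e).$$
\end{theorem}

Let $\mathbf H_k$ be the $R$-algebra obtained from $\HH_k(c)\otimes\Lambda$ by regarding $c$ as an element of $R$. It is free over $R$ on the elements $x^\alpha wz^\beta$. Define an $R$-linear map $\phi:\cB_k\to\mathbf H_k$ on the basis of Lemma \ref{generic}(3), by sending $x^\alpha wz^\beta$ to itself and the other basis elements to zero. It preserves the filtrations, and on symbols it deletes the monomials with cups.

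\begin{lemma}\label{phi}
The map $\phi$ is a surjective algebra homomorphism with kernel $(e)$. An element of $\cB_k$ lies in this kernel if it acts by zero on $F_k(X)$ for all $(G,\mu)$ and all $X$ of level at least $k$.
\end{lemma}

\begin{proof}
On such a space $F_k(X)$, the element $e_1$ acts by zero and $\mathbf H_k$ acts by Lemma \ref{action}. So each $h\in\cB_k$ acts as $\phi(h)$ does. A non-zero element of $\mathbf H_k$ involves finitely many $z_m$, and it has a non-zero specialisation at pairs of arbitrarily large real rank. By Corollary \ref{annihilator}, it acts non-trivially on one of these spaces. Thus $\mathbf H_k$ acts faithfully on their product. It follows that $\phi$ is multiplicative and that its kernel is the annihilator of these spaces. The kernel contains $e_1$, and it lies in $(e)$ by construction.
\end{proof}

Now fix $(G,\mu)$ and specialise $R$ accordingly. We obtain a filtered algebra $\cB_k^\circ$ with $\gr\cB_k^\circ=\cD_k$, together with surjections $\cB_k^\circ\to\cE_k$ and $\phi:\cB_k^\circ\to\HH_k(c)\otimes\Lambda$. If $\cN_k$ is the kernel of the first, then
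\begin{equation}\label{pushout}
\cE_k/(e)\cong(\HH_k(c)\otimes\Lambda)/\phi(\cN_k).
\end{equation}
It remains to compute $\phi(\cN_k)$. We start with relations in which the determinant contains every input and output.

\begin{definition}
Let $j=a+b$. A determinantal relation with sign $\eta$ and $j$ inputs is \emph{basic of type} $(\eta,a,b)$ if the first $a$ inputs and the last $b$ outputs are among the $v_i$, while the last $b$ inputs and the first $a$ outputs are among the $w_i$.
\end{definition}

\begin{lemma}\label{key}
Let $j=a+b$ and $E=E^\eta_{a,b}\in\CC[W_j]$. Let $I\subset\HH_j(c)\otimes\Lambda$ be the two-sided ideal generated by the coefficients of the negative powers of $u$ in $\chi(u)\Psi^\eta_{a,b}(u)$. Then $I$ is also generated by the elements $\phi(\hat\rho)$ with $\rho$ basic of type $(\eta,a,b)$.
\end{lemma}

\begin{proof}
By \eqref{gdef}, $I$ is generated by the $Eg_r$ with $r\geq0$ and $r>N_\eta-j$.

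\emph{Each $\phi(\hat\rho)$ lies in $I$.} The determinant is alternating in the $v_i$ and in the $w_i$, and it projects them to $V_\eta$ and $V_{\varepsilon\eta}$ respectively. Hence $\hat\rho=E\hat\rho E$ in $\cB_j$. If $j>N_\eta$, then $E\in I$ and we are done. Otherwise write
$$\phi(\hat\rho)=\sum_\beta h_\beta\,g^\beta,\qquad h_\beta\in E\,\HH_j(c)\,E.$$
We must show that $h_\beta=0$ whenever $g^\beta$ involves only $g_1,\dots,g_{N_\eta-j}$. If $N_\eta\leq N_{-\eta}$, this follows from Corollary \ref{annihilator}, because $\hat\rho=0$ in $\cE_j$.

There remains the orthogonal case with $N_\eta>N_{-\eta}$. The elements $\phi(\hat\rho)$ and $g_r$ are defined in $\mathbf H_j$, and the $x^\alpha wg^\beta$ form an $R$-basis of $\mathbf H_j$. So the coefficients of $h_\beta$ in the basis $x^\alpha w$ are polynomials in $(N_+,N_-)$. Keep $N_\eta$ fixed and vary $N_{-\eta}$. Then $\rho$ remains a determinantal relation. By the previous case, the coefficients in question vanish for all large $N_{-\eta}$. They therefore vanish for every value of $N_{-\eta}$.

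\emph{The $\phi(\hat\rho)$ generate $I$.} Let $r\geq0$ and $r>N_\eta-j$. Let $\rho_r$ be the basic relation of degree $2r$ whose determinant has size $j+r$, and in which the $r$ remaining pairs of slots $v_i,w_i$ are each the two slots of a product of two arguments. In the symbol, each of these products becomes $y^2$.

If $r=0$, the terms without cups are those that permute the two blocks separately. So $\phi(\hat\rho_0)=\pm a!\,b!\,E$, which settles the case $j>N_\eta$.

Now let $j\leq N_\eta$, so that $r\geq1$. A term of the normal form of $\rho_r$ contains $\tau_r$ exactly when the $r$ copies of $y^2$ close up into a single loop. The $(r-1)!$ cyclic permutations that do this all contribute equally, and the complementary $j\times j$ minor gives $\pm a!\,b!\,E$ after deleting cups. Since $\phi(\hat\rho_r)$ has degree at most $2r$, formula \eqref{symbolz} shows that
$$\phi(\hat\rho_r)-\alpha_rEg_r\in E\,\HH_j(c)\,E\,[g_1,\dots,g_{r-1}]$$
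for a non-zero scalar $\alpha_r$. By the first part of the proof, every monomial in this difference contains some $g_{r'}$ with $N_\eta-j<r'<r$. By induction on $r$, the element $Eg_r$ lies in the ideal generated by the $\phi(\hat\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentation}]
Let $\tilde J_k\subset\HH_k(c)\otimes\Lambda$ be defined by the same series as $J_k$. We claim that $\phi(\cN_k)=\tilde J_k$. The theorem then follows from \eqref{pushout}, because the kernel of $\Lambda\to Z$ maps to zero in $\cE_k$.

\emph{Step 1: passing from $j$ to $k$.} For $j\leq k$ we have $F_k(X)=F_j(X\otimes V^{\otimes(k-j)})$. This gives a homomorphism $\iota:\cE_j\to\cE_k$ for every $(G,\mu)$. It raises the indices of $x_i$, $s_i$, $\theta_i$ and $e_i$ by $k-j$, and by \eqref{slideeq}
$$\iota(\chi(u))=\chi(u)\prod_{i=1}^{k-j}\frac{u^2-(x_i+1)^2}{u^2-x_i^2}.$$
In particular, $\iota(z_m)-z_m$ has degree less than $2m$. By Lemma \ref{generic}(3), $\iota$ gives a filtered homomorphism $\cB_j\to\cB_k$, whose effect on symbols is to add $k-j$ identity strands. After specialisation it sends $\cN_j$ into $\cN_k$ and $(e)$ into $(e)$.

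When $a+b=j$, the induced map $\HH_j(c)\otimes\Lambda\to\HH_k(c)\otimes\Lambda$ carries the series $\chi\Psi^\eta_{a,b}$ for $j$ to the series $\chi\Psi^\eta_{a,b}$ for $k$. So by Lemma \ref{key}, the ideal $\tilde J_k$ is generated by the elements $\phi(\iota(\hat\rho))$, where $\rho$ is basic with at most $k$ inputs. Hence $\tilde J_k\subset\phi(\cN_k)$.

\emph{Step 2: the reverse inclusion.} By Lemma \ref{weyl}, the symbol of an element of $\cN_k$ is a combination of normal forms of determinantal relations. By induction on the degree, it suffices to prove the following: each such normal form, if non-zero, is the symbol of an element of $\cN_k\cap\phi^{-1}(\tilde J_k)$.

Let $\rho$ be a determinantal relation, and remove the contractions that belong to the determinant. What remains is a union of loops and paths. The ends of the paths are the $v_i$, the $w_i$, the inputs and the outputs. An input or output that is itself one of the $v_i$ or $w_i$ counts as a path of length zero. There are three cases.

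(i) \emph{A path joins two of the $v_i$, or two of the $w_i$.} By symmetry, consider two of the $v_i$. The path contributes a tensor in $V_\eta\otimes V_\eta$, which is formally a multiple of $\pi_\eta y^r\pi_{\varepsilon\eta}$. This word is zero unless $(-1)^r=\varepsilon$, and in that case the flip $T\mapsto\varepsilon T^\dagger$ fixes it. The determinant is alternating, so the normal form of $\rho$ is zero.

(ii) \emph{A path joins two outputs, or two inputs.} Renumber the arguments so that those on this path come first in the case of outputs, and last in the case of inputs. The normal form does not change. For every $(G,\mu)$, each term of $\hat\rho$ now factors as $F_k(X)\to F_{k-2}(X)\to F_k(X)$. By Lemma \ref{phi}, $\phi(\hat\rho)=0$. So $\hat\rho\in\cN_k$ is the required element.

(iii) \emph{Neither of these occurs.} Let $k-j$ paths join an input to an output. The other $j$ inputs and $j$ outputs are joined to the determinant. Every remaining path joins some $v_i$ to some $w_{i'}$, so exactly $j$ of the $v_i$ and $j$ of the $w_i$ are joined to inputs or outputs. Suppose that $a$ inputs are joined to the $v_i$, and put $b=j-a$. Then $b$ outputs are joined to the $v_i$, while $b$ inputs and $a$ outputs are joined to the $w_i$.

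Delete the $k-j$ paths from inputs to outputs, remove the words from the other paths that end at an input or output, and reorder the inputs and outputs. This leaves a basic relation $\rho'$ of type $(\eta,a,b)$. The normal form of $\rho$ is the symbol of $h\,\iota(\hat\rho')\,h'$, where $h$ and $h'$ are products of the $x_i$ and elements of $\CC[W_k]$ that restore the words and the order. This element lies in $\cN_k$, and its image under $\phi$ lies in $\tilde J_k$ by Step 1.
\end{proof}

\section{Irreducible modules map to irreducible modules}\label{irreducible}

\begin{lemma}\label{submodules}
Let $X\in\mathcal M$. Every $\cE_k$-submodule $Y$ of $F_k(X)$ equals $F_k(X')$ for some submodule $X'\subset X$.
\end{lemma}

\begin{proof}
Regard the elements of $Y$ as maps $P_k\to X$, and let $X'$ be the sum of their images. Since $P_k$ is finitely generated and projective, any map $P_k\to X'$ is a finite sum $\sum y_i\circ h_i$ with $y_i\in Y$ and $h_i\in\End(P_k)$. It therefore lies in $Y$.
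\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsw}]
The first assertion is Corollary \ref{generation}. If $X$ is irreducible, then $F_k(X)$ is zero or irreducible over $\cE_k$, by Lemma \ref{submodules}. The algebra $Z$ acts on it by scalars, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mathbb A=\cE_k/(e)$. By Theorem \ref{presentation}, $\mathbb A\cong(\HH_k(c)\otimes Z)/J_k$. By \eqref{eimage}, $F_k$ is an exact functor from $\HC_{\geq k}$ to finite dimensional $\mathbb A$-modules. Its kernel is $\HC_{\geq k+1}$.

For a finite dimensional $\mathbb A$-module $Y$, let $T(Y)=P_k\otimes_{\cE_k}Y$. Since $F_k$ is exact and commutes with direct sums, the unit $Y\to F_kT(Y)$ is an isomorphism. The module $T(Y)$ is finitely generated and is killed by an ideal of finite codimension in $Z$. The centre of $U(\fg)$ is finite over $Z$. By Harish-Chandra's theorem, a finitely generated $(\fg,K)$-module killed by an ideal of finite codimension in the centre has finite length \cite[Chapters 3 and 4]{W88}. So $T(Y)\in\HC$.

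We check its level. An element $\zeta\in K$ lying over $-1\in GL(V)$ acts on $P_k$ by $(-1)^k\mu(\zeta)$. Hence $F_iT(Y)=0$ when $k-i$ is odd. If $k\geq2$, then $F_{k-2}T(Y)\cong e_1Y=0$, and \eqref{eimage} gives the vanishing for the remaining $i<k$. Thus $T(Y)\in\HC_{\geq k}$.

For $X\in\HC_{\geq k}$, the counit $TF_k(X)\to X$ becomes an isomorphism after applying $F_k$. Its kernel and cokernel therefore lie in $\HC_{\geq k+1}$. So $T$ induces an inverse to $F_k$ on the Serre quotient, which proves (1).

The simple objects of the Serre quotient are the irreducible modules of level exactly $k$, and non-isomorphic ones remain non-isomorphic. A simple module over $\HH_k(c)\otimes Z$ is an irreducible $\HH_k(c)$-module $Y$ together with a value $f$ of $\chi$. The possible values are the monic polynomials of degree $N$ with $f(-u)=(-1)^Nf(u)$. The ideal $J_k$ acts by zero exactly when each $f\Psi^\eta_{a,b}$ is a polynomial on $Y$, that is, when $f\in D_Y\cdot\CC[u^2]$. As every irreducible module has finite level, (2) follows.
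\end{proof}

\begin{proof}[Proof of Theorem \ref{mainps}]
The first assertion is Theorem \ref{ps}. The algebra $Z$ acts on $X$ by scalars and the $e_i$ act on $F_k(X)$ by zero. So by Corollary \ref{generation}, the $\HH_k(c)$-submodules of $F_k(X)$ are $\cE_k$-submodules, and Lemma \ref{submodules} applies. Now apply $F_k$ to a composition series of $X$. By Theorem \ref{main}, it kills the factors of level greater than $k$ and sends $L(Y,\chi_X)$ to $Y$. This gives the multiplicities. Finally, an irreducible $\HH_k(c)$-module contains a common eigenvector of the $x_i$. If $k\leq n$, it is therefore a quotient of $F_k(X^\nu_\delta)$ for some $\nu$, with $\sigma$ trivial and $|S|=k$.
\end{proof}

The non-unitarity test of \cite{CT11,C19} now applies to every irreducible module, with an irreducible Hecke algebra module as its target. Let $w_0=\theta_1\cdots\theta_k$. An $\HH_k(c)$-module is \emph{unitary} if it has an inner product for which $W_k$ acts unitarily and the elements $x_i-w_0x_iw_0$ are skew-adjoint.

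\begin{corollary}
If $Y$ is not unitary, then $L(Y,f)$ is not unitary for any $f$, in any rank.
\end{corollary}

\begin{proof}
The argument is that of \cite{CT11,C19}. Give $V$ a $K$-invariant inner product for which $\xi$ and the real points of $\fp$ are self-adjoint. If $X=L(Y,f)$ is unitary, restrict the product inner product on $X\otimes V^{\otimes k}$ to $F_k(X)=Y$. Then $W_k$ acts unitarily, and $x_i-w_0x_iw_0=2\Omega^\fp_{0i}$ is skew-adjoint.
\end{proof}

We close by reading off the smallest symplectic case from Theorem \ref{main}.

\begin{example}
Let $G=SL_2(\mathbb R)$ and let $\mu$ be trivial, so that $N=2$ and $c=0$.

For $k=0$ we have $D_Y=1$. This gives one spherical module for each infinitesimal character.

For $k=1$ we have $D_Y=u^2-x_1^2$. The algebra $\HH_1(0)$ has one irreducible module for each non-zero value of $x_1^2$, and two with $x_1=0$. The former give the modules containing both weights $\pm1$. The latter give the two limits of discrete series.

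For $k\geq2$ and $a+b=2$, the series $f\Psi^\eta_{a,b}$ has leading term $E^\eta_{a,b}u^{-2}$. So these idempotents must vanish on $Y$. This forces $s_i=1$ and $\theta_1=\dots=\theta_k$. Then $\theta_k$ commutes with $x_k=x_{k-1}+1$, so $x_k=0$ and $x_i=i-k$. There are two such modules $Y$, according to the sign of $\theta_k$. The product in \eqref{Psi} telescopes and gives $D_Y=u^2-(k-1)^2$. These are the discrete series with extreme weights $\pm k$, and we have recovered the full admissible dual of $SL_2(\mathbb R)$.
\end{example}

\begin{thebibliography}{EFM08}

\bibitem[AS98]{AS98} T. Arakawa and T. Suzuki, \emph{Duality between $\mathfrak{sl}_n(\CC)$ and the degenerate affine Hecke algebra}, J. Algebra 209 (1998), 288--304.

\bibitem[BT24]{BT24} L. Barchini and P. E. Trapa, \emph{Relating real and $p$-adic Kazhdan--Lusztig polynomials}, arXiv:2402.17956.

\bibitem[C19]{C19} K. Calvert, \emph{Compact Schur--Weyl duality and the Type B/C VW-algebra}, arXiv:1909.11428.

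\bibitem[C20]{C20} K. Calvert, \emph{Compact Schur--Weyl duality: real Lie groups and the cyclotomic Brauer algebra}, arXiv:2003.09319.

\bibitem[CW23]{CW23} K. Y. Chan and K. D. Wong, \emph{On the Lefschetz principle for $GL(n,\CC)$ and $GL(m,\mathbb Q_p)$}, arXiv:2305.15766.

\bibitem[CH17]{CH17} D. Ciubotaru and V. Heiermann, \emph{On the reducibility of induced representations for classical $p$-adic groups and related affine Hecke algebras}, arXiv:1710.06223.

\bibitem[CT09]{CT09} D. Ciubotaru and P. E. Trapa, \emph{Duality between $GL(n,\mathbb R)$ and the degenerate affine Hecke algebra for $\mathfrak{gl}(n)$}, arXiv:0903.1043.

\bibitem[CT11]{CT11} D. Ciubotaru and P. E. Trapa, \emph{Functors for unitary representations of classical real groups and affine Hecke algebras}, Adv. Math. 227 (2011), 1585--1611.

\bibitem[E16]{E16} P. Etingof, \emph{Representation theory in complex rank, II}, Adv. Math. 300 (2016), 473--504.

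\bibitem[EFM08]{EFM08} P. Etingof, R. Freund and X. Ma, \emph{A Lie-theoretic construction of representations of the degenerate affine and double affine Hecke algebras of type $BC_n$}, arXiv:0801.1530.

\bibitem[LM73]{LM73} J. Lepowsky and G. W. McCollum, \emph{On the determination of irreducible modules by restriction to a subalgebra}, Trans. Amer. Math. Soc. 176 (1973), 45--57.

\bibitem[L89]{L89} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[M08]{M08} X. Ma, \emph{On some representations of degenerate affine Hecke algebras of type $BC_n$}, arXiv:0810.0791.

\bibitem[N96]{N96} M. Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra 182 (1996), 664--693.

\bibitem[P76]{P76} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem[W88]{W88} N. R. Wallach, \emph{Real Reductive Groups I}, Academic Press, 1988.

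\bibitem[W46]{W46} H. Weyl, \emph{The Classical Groups}, 2nd ed., Princeton University Press, 1946.

\bibitem[Z21]{Z21} Y. Zhao, \emph{Representations of degenerate affine Hecke algebra of type $C_n$ under the Etingof--Freund--Ma functor}, arXiv:2102.06316.

\end{thebibliography}

\end{document}
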